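\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Oval}{\mathcal O}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Hyperovals in Knuth's planes: a short proof]{A short proof for the three families of hyperovals in Knuth's binary semifield planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durante, Trombetti and Zhou constructed translation hyperovals in the planes of Knuth's binary presemifield and of its two derivatives, using a different method in each plane. We obtain all three families from one substitution and one trace identity. The proof is self-contained.
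\end{abstract}

\maketitle

\section{Introduction}
A finite \emph{presemifield} $\bbS$ is a finite abelian group with a biadditive multiplication $\star$ that has no zero divisors. It coordinatises a projective plane $\Pi(\bbS)$; see \cite{HP,Knuth1}.

Let $n$ be odd, let $q:=2^n$, and let $\Tr$ be the trace from $\F_q$ to $\F_2$. Knuth's binary presemifield $\K_n$ \cite{Knuth2}, its transpose $\K_n^t$ and the symplectic presemifield $\K_n^{td}$ are given on $\F_q$ by the following multiplications (see \cite{DTZ,Kantor}):
\begin{align*}
\K_n:&& x*m&:=xm+\Tr(x)\,m^2+\Tr(m)\,x^2,\\
\K_n^t:&& x\diamond m&:=xm+\Tr(m)\sqrt{x}+\Tr(xm^2),\\
\K_n^{td}:&& x\circ m&:=xm+\Tr(x)\sqrt{m}+\Tr(x^2m).
\end{align*}

A \emph{hyperoval} in a plane of order $q$ consists of $q+2$ points with at most two on any line, and a \emph{line hyperoval} is a hyperoval of the dual plane. Two hyperovals are \emph{equivalent} if a collineation maps one to the other. A \emph{translation hyperoval} has two points at infinity, and its affine points form an orbit of a group of $q$ translations.

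The translation hyperovals of $\PG(2,q)$ were found by Segre \cite{Segre} and classified by Payne \cite{Payne}. There are also examples in Andr\'e planes \cite{Denniston}, in Hall planes \cite{OPP} and in all commutative semifield planes of even order \cite{JW}. On the other hand, Allen and Sheekey \cite{AS} showed that the twisted field plane of order $64$ has none.

We use the coordinates of \cite{DTZ}. The plane $\Pi(\bbS)$ has affine points $(x,y)\in\F_q^2$, and its line $l_\infty$ carries the points $(m)$ for $m\in\F_q\cup\{\infty\}$. The other lines are
\[
l_a:=\{(a,y):y\in\F_q\}\cup\{(\infty)\},\qquad
l_{m,b}:=\{(x,x\star m+b):x\in\F_q\}\cup\{(m)\}.
\]
For an integer $d$ coprime to $n$, put
\[
g_d(y):=y^{2^d}+y,\qquad U_d:=\{(g_d(y),y):y\in\F_q\},\qquad
\Oval_d:=U_d\cup\{(0),(1)\}.
\]
Negative $d$ is allowed, so that $g_{-1}(y)=\sqrt y+y$. The map $g_d$ is additive, its kernel is $\F_2$, and its values lie in $H:=\{x\in\F_q:\Tr(x)=0\}$.

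The main result of Durante, Trombetti and Zhou \cite{DTZ} consists of three families, one in each plane.
\begin{itemize}
\item The set $\Oval_1$ is a translation hyperoval of $\Pi(\K_n)$, inequivalent to the standard one when $n\ge5$ \cite[Theorem 2.5]{DTZ}. Their proof reduces the hyperoval property to the value distribution of a Dickson polynomial, quoted from \cite{DD}.
\item The set $\Oval_{-1}$ is a translation hyperoval of $\Pi(\K_n^t)$, and so gives a line hyperoval of $\Pi(\K_n^{td})$ \cite[Corollary 3.4]{DTZ}. This is deduced from the first family by a transfer theorem involving adjoint maps and ranks.
\item Every $\Oval_d$ is a translation hyperoval of $\Pi(\K_n^{td})$ \cite[Theorem 4.1]{DTZ}. Here the slope of a secant is computed as a function with two branches, which is shown to be a permutation by a case analysis.
\end{itemize}

In this paper we prove the three statements together. The idea is to substitute the equation of a line into $x=g_d(y)$, and so to eliminate $y$ rather than $x$. Since $g_d$ vanishes on $\F_2$, any summand that is a trace disappears, and its value never has to be determined. This settles the whole third family, and the slopes of trace $0$ in the other two. The remaining slopes lead in both planes to the equation $v^4=c(v^2+v)$, for which a single trace identity suffices. We do not revisit the other results of \cite{DTZ}, such as the computer classifications for $n=5$, the equivalences among the sets $\Oval_d$, and the designs.

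Section \ref{se:comm} contains three short lemmas and the first family. The second and third families follow from the same lemmas in Sections \ref{se:line} and \ref{se:symp}.

\section{Hyperovals in $\Pi(\K_n)$}\label{se:comm}

In the first two lemmas, $\bbS=(\F_q,+,\star)$ is any presemifield and $d$ is coprime to $n$. Call a slope $m\in\F_q^*$ \emph{good} if $l_{m,0}$ contains at most two points of $\Oval_d$. Explicitly, $l_{m,0}$ must contain at most one nonzero point of $U_d$, and none if $m=1$. We begin with the usual reduction to lines through the origin; compare \cite{AS,DTZ}.

\begin{lemma}\label{lm:origin}
If every $m\in\F_q^*$ is good, then $\Oval_d$ is a translation hyperoval of $\Pi(\bbS)$.
\end{lemma}
\begin{proof}
The translations by elements of $U_d$ preserve $\Oval_d$ and act regularly on its $q$ affine points. Among three collinear points of $\Oval_d$ one would be affine, and we could move it to $(0,0)$. Hence only lines through $(0,0)$ matter. The two not covered by the hypothesis are $l_0$ and $l_{0,0}$, and they meet $\Oval_d$ in $\{(0,0),(0,1)\}$ and $\{(0,0),(0)\}$.
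\end{proof}

\begin{lemma}\label{lm:field}
Let $m\in\F_q^*$. If $x\star m\in xm+\F_2$ for all $x\in H$, then $m$ is good.
\end{lemma}
\begin{proof}
Let $(x,x\star m)$ be a nonzero point of $U_d$. Then $0\ne x\in H$, and
\[
x=g_d(x\star m)=g_d(xm)=x^{2^d}m^{2^d}+xm,
\qquad\text{so}\qquad
\frac{x^{2^d}}{x}=\frac{m+1}{m^{2^d}}.
\]
This is impossible for $m=1$. For other $m$ it determines $x$, because the endomorphism $x\mapsto x^{2^d}/x$ of $\F_q^*$ has trivial kernel.
\end{proof}

The next lemma is an easy case of the classical trace criterion for cubics in characteristic $2$ \cite{BRS,Williams}. We prove it directly.

\begin{lemma}\label{lm:quartic}
For $c\in H$, the equation
\begin{equation}\label{eq:quartic}
v^4=c(v^2+v)
\end{equation}
has at most one solution $v\in\F_q^*$, and none if $c=0$.
\end{lemma}
\begin{proof}
The last assertion is clear. Suppose that $v$ and $w$ are distinct nonzero solutions, so $v^3=c(v+1)$ and $w^3=c(w+1)$. Adding these equations and dividing by $v+w$ gives $c=v^2+vw+w^2$. Multiplying the first one by $(v+1)/v^2$ then gives
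\[
v^2+v=c+\frac{c}{v^2}=c+1+\frac wv+\Bigl(\frac wv\Bigr)^2.
\]
Taking traces, we get $0=\Tr(1)$, which is false since $n$ is odd.
\end{proof}

\begin{theorem}\label{th:comm}
For every odd $n$, the set
\[
\Oval_1=\{(y^2+y,y):y\in\F_q\}\cup\{(0),(1)\}
\]
is a translation hyperoval of $\Pi(\K_n)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:origin}, we must show that each $m\ne0$ is good. For $x\in H$ we have $x*m=xm+\Tr(m)x^2$. If $\Tr(m)=0$, then Lemma \ref{lm:field} applies. Otherwise $c:=m+1\in H$, and a point $(x,y)$ of $U_1$ on $l_{m,0}$ satisfies
\[
y=cx+(x^2+x)=c(y^2+y)+(y^4+y).
\]
Thus $y$ solves \eqref{eq:quartic}, as already found in \cite{DTZ}, and $m$ is good by Lemma \ref{lm:quartic}.
\end{proof}

The \emph{standard} hyperoval of $\Pi(\K_n)$ is $\Oval_s:=\{(x,x*x):x\in\F_q\}\cup\{(0),(\infty)\}$; see \cite{JW}. It contains $(\infty)$ and $\Oval_1$ does not. As noted in \cite{DTZ}, they are therefore inequivalent once we know that all collineations fix $(\infty)$. This last fact is classical: it holds in every finite non-desarguesian semifield plane \cite{HP}, and $\Pi(\K_n)$ is non-desarguesian for $n\ge5$ \cite{Knuth2}. A reader who accepts it may skip the next proof, a standard kind of elation argument that is included only so that nothing has to be quoted.

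\begin{proposition}\label{pr:inequiv}
For odd $n\ge5$, every collineation of $\Pi(\K_n)$ fixes $(\infty)$. In particular, $\Oval_1$ and $\Oval_s$ are inequivalent.
\end{proposition}
\begin{proof}
Call a point $P$ \emph{special} if the elations with centre $P$ are transitive on the lines not through $P$. The maps $(x,y)\mapsto(x,y+x*a+b)$ show that $(\infty)$ is special. Suppose that a collineation moves it to another point $P$, which is then special too. We claim that $(0)$ is special. If $P\in l_\infty$, one of the maps above sends $P$ to $(0)$. If $P$ is affine, then by translation all affine points are special, and an elation with centre $(0,0)$ taking $l_1$ to $l_\infty$ sends $(1,0)$ to $(0)$.

Choose distinct nonzero $a,m\in H$, and let $\rho$ be an elation with centre $(0)$ taking $l_0$ to $l_{m,0}$. It preserves second coordinates and maps $(\infty)$ to $(m)$. It also fixes $(0,0)$, so its axis is $l_{0,0}$. Hence it maps $l_u$ to the line joining $(u,0)$ and $(m)$, that is,
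\[
\rho(u,\,x*m)=(u+x,\,x*m)\qquad\text{for all }u,x\in\F_q.
\]
For each $t\in\F_2$ there are $q/4$ elements $s$ with $\Tr(as)=\Tr(ms)=t$, and they satisfy
\[
(ms+ta)*a=ams=(as+tm)*m.
\]
With $k:=a+m$, the line $\rho(l_{a,0})$ therefore contains all the corresponding points $(k(s+t),\,ams)$. Those with $t=0$ show that it has the form $l_{b,0}$. Since $k(s+t)\in H$, we obtain
\[
ams=bk(s+t)+\Tr(b)\,k^2(s+t)^2.
\]
For $t=0$ this holds for $q/4>2$ values of $s$, so $\Tr(b)=0$ and $bk=am$. For $t=1$ it now says that $am=0$, a contradiction.
\end{proof}

\begin{remark}
The condition $n\ge5$ is left implicit in \cite[Theorem 2.5]{DTZ}, but it is needed for the inequivalence. For $n=1$ and $n=3$ the plane is desarguesian \cite{Knuth1}, and all its hyperovals are equivalent \cite{Hirschfeld}.
\end{remark}

\section{Line hyperovals in the symplectic plane}\label{se:line}

We work first in the dual plane $\Pi(\K_n^t)$.

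\begin{theorem}\label{th:transpose}
For every odd $n$, the set
\[
\Oval_{-1}=\{(y+\sqrt y,y):y\in\F_q\}\cup\{(0),(1)\}
\]
is a translation hyperoval of $\Pi(\K_n^t)$.
\end{theorem}
\begin{proof}
We use Lemma \ref{lm:origin} again. If $m\ne0$ has trace $0$, then Lemma \ref{lm:field} applies. Otherwise put $c:=m+1\in H$, and let $(x,y)$ be a nonzero point of $U_{-1}$ on $l_{m,0}$. Then $x\neq0$ and $y\in xm+\sqrt x+\F_2$. Substituting into $x^2=y^2+y$ gives
\[
c^2x^2=cx+\sqrt x.
\]
Hence $c\ne0$, and multiplication by $c^2$ shows that $v:=c\sqrt x$ is a nonzero solution of \eqref{eq:quartic}. By Lemma \ref{lm:quartic} this determines $x$, so $m$ is good.
\end{proof}

\begin{corollary}
The lines $l_{y+\sqrt y,\,y}$ for $y\in\F_q$, together with $l_0$ and $l_1$, form a line hyperoval of $\Pi(\K_n^{td})$.
\end{corollary}
\begin{proof}
The equations $y=x\diamond m+b$ and $b=m\circ x+y$ are the same. So $(x,y)\mapsto l_{x,y}$, $(m)\mapsto l_m$ defines an isomorphism from $\Pi(\K_n^t)$ to the dual of $\Pi(\K_n^{td})$. It maps $\Oval_{-1}$ to the given set.
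\end{proof}

\section{Hyperovals in the symplectic plane}\label{se:symp}

In the third plane no further calculation is needed.

\begin{theorem}\label{th:symp}
For every odd $n$ and every $d$ coprime to $n$, the set
\[
\Oval_d=\{(y^{2^d}+y,y):y\in\F_q\}\cup\{(0),(1)\}
\]
is a translation hyperoval of $\Pi(\K_n^{td})$.
\end{theorem}
\begin{proof}
For all $x\in H$ and all $m$ we have $x\circ m=xm+\Tr(x^2m)\in xm+\F_2$. Apply Lemmas \ref{lm:field} and \ref{lm:origin}.
\end{proof}

\begin{remark}
The proof also shows where this family comes from. In $\PG(2,q)$, the equation $x+y=y^{2^d}$ defines one of Segre's hyperovals \cite{Segre}, and the last step of Lemma \ref{lm:field} is the usual verification of that fact. Over $x\in H$, the lines $y=x\circ m+b$ and $y=xm+b$ differ only by replacing $y$ with $y+1$ at some points, and $U_d$ is invariant under this replacement. The two lines therefore meet $\Oval_d$ equally often. Thus the hyperovals of Theorem \ref{th:symp} are inherited from the desarguesian plane, in the sense of Korchm\'aros \cite{Korchmaros}.
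\end{remark}

\end{document}
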